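\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\operatorname{ch}}

\title{Two intersection-theoretical results on $\Mb_g$ revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction.}

We give short proofs of the two principal results of Faber's paper [Fa~1]: the inequalities satisfied by nef divisors on $\Mb_g$ (Theorem~1 there) and the formula $\lambda^9=1/113400$ on $\Mb_4$ (Proposition~7 there). The results of that paper on genus 2 and 3 are not treated.

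In \S1 we prove the inequalities. Apart from the elliptic pencil, one family of rational curves suffices. It replaces the seven families of [Fa~1] and the five of [GKM]. The curves are numerically the known ones, so the gain here is modest: one computation is made instead of a list of them.

The larger saving concerns $\lambda^9$. The proof in [Fa~1] needs seven test surfaces, a recursion on the hyperelliptic locus and a relation in $A^2(\Mb_4)$ from [Fa~2]. Later proofs use Kontsevich's theorem and a computer [Fa~3], or virtual localization, which gives $\lambda_{g-1}^3$ in every genus [F-P~1]. One can also work backwards from Igusa's theorem on the Schottky form [Ig] and the proportionality principle. The route closest to ours combines the relations in the tautological ring of $\M_4$ [Fa~4] with the value of $\lambda_g\lambda_{g-1}$ on the hyperelliptic locus [F-P~2].

We keep that outline and reduce each half to a count. In \S2 we count even and odd subsets of the branch points. In \S3 we count pairs of even theta characteristics; this gives the hyperelliptic class directly as a multiple of $\lambda^2$, without any relation involving $\kappa_2$. In \S4 we put the two together. Beyond classical facts on curves and their moduli, the only input is Mumford's Riemann--Roch calculation, recalled in \S2.

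We work over $\mathbb C$, with rational Chow groups. All moduli spaces are stacks, and so all fundamental classes are the $Q$-classes of [Fa~1]. The Hodge bundle is $\E$, with $\lambda_i=c_i(\E)$ and $\lambda=\lambda_1$.

\section{Necessary conditions for nef divisors on $\Mb_g$.}

Let $g\ge3$ and $h=[g/2]$. Let $D=a\lambda-\sum_{i=0}^hb_i\delta_i$ be nef, and put $b_i=b_{g-i}$ for $h<i<g$.

Recall how $\deg\delta_i$ is computed on a complete one-parameter family ([H-Mo], \S3.D). It is a sum over the nodes of type $i$. An isolated node at which the total space is smooth contributes $1$. A section of nodes, made by gluing two sections, contributes the sum of their self-intersections.

A general pencil of plane cubics has 12 nodal members. A base point gives a section of self-intersection $-1$, whose conormal bundle is the Hodge bundle. Glue a fixed curve of genus $g-1$ along this section. Then $(\lambda,\delta_0,\delta_1)$ have degrees $(1,12,-1)$ and the other $\delta_i$ have degree $0$, so
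\begin{equation}\label{ell}
a-12b_0+b_1\ge0.
\end{equation}

Now let $X$ be a set of $2g$ elements, grouped into $g$ pairs. For a non-empty proper subset $S\subset X$ put
\[
\beta(S)=\begin{cases}b_i&\text{if $S$ is a union of $i$ pairs,}\\ b_0&\text{otherwise.}\end{cases}
\]
Take a stable rational curve marked by $X$ and identify the two points of each pair. The result is a stable curve of genus $g$, and the $g$ new nodes have type $0$. An old node that cuts off the marks $S$ is still disconnecting exactly when $S$ is a union of pairs, say $i$ of them, and then one side has genus $i$. In either case $-\beta(S)$ is the coefficient in $D$ of the boundary class of that node.

We claim that for every partition of $X$ into non-empty sets $A_1,\dots,A_4$,
\begin{equation}\label{one}
\sum_{r=1}^4\beta(A_r)\ \ge\ \sum_{r=2}^4\beta(A_1\cup A_r).
\end{equation}
The universal curve over $\Mb_{0,4}=\PP^1$ is a smooth surface with three singular fibres and four disjoint sections $\sigma_r$ of self-intersection $-1$. If $A_r$ has one element, mark $\sigma_r$ with it. Otherwise glue to $\sigma_r$ a fixed $\PP^1$ that carries the marks $A_r$. Then identify the pairs.

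On this family the residues at the $g$ new nodes trivialize $\E$, so $\deg\lambda=0$. Each $\sigma_r$ is a branch of a section of nodes and contributes $\beta(A_r)$ to $\deg D$. All other branches are constant and contribute nothing. The three singular fibres contribute $-\beta(A_1\cup A_r)$ for $r=2,3,4$. Since $\deg D\ge0$, this proves \eqref{one}.

It remains to choose partitions.

\begin{itemize}
\item[A)] Let the $A_r$ consist of $i,j,k,l$ pairs. Then \eqref{one} is (d) below.
\item[B)] Let $A_1,A_2$ consist of $j,k$ pairs, with $j+k\le g-1$, and let $A_3$ be one point. Then $b_j+b_k+2b_0\ge b_{j+k}+2b_0$.
\item[C)] Let $A_1\cup A_2$ consist of $j$ pairs, with $1\le j\le g-1$, and let $A_1,A_3$ be single points. Then $4b_0\ge b_j+2b_0$.
\item[D)] Let $A_1$ consist of $j$ pairs, with $1\le j\le h$. At least two pairs are left, because $g\ge3$. Let $A_2,A_3$ be single points from two different pairs. Then $b_j+3b_0\ge3b_0$.
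\end{itemize}
Together with \eqref{ell}, this is the whole of Faber's theorem.

\begin{thm}
For $g\ge3$, the coefficients of a nef divisor $a\lambda-\sum_{i=0}^hb_i\delta_i$ on $\Mb_g$ satisfy:
\begin{itemize}
\item[a)] $a-12b_0+b_1\ge0$;
\item[b)] $2b_0\ge b_j\ge0$ for $1\le j\le g-1$;
\item[c)] $b_j+b_k\ge b_{j+k}$ for $j,k\ge1$ with $j+k\le g-1$;
\item[d)] $b_i+b_j+b_k+b_l\ge b_{i+j}+b_{i+k}+b_{i+l}$ for $i,j,k,l\ge1$ with $i+j+k+l=g$.
\end{itemize}
\end{thm}

\begin{rem}
Gibney, Keel and Morrison [GKM] observed that all one-dimensional strata except the elliptic tails come numerically from $\Mb_{0,2g}$. The shape of \eqref{one} is that of the genus 0 inequalities of Keel and McKernan [K-M]. We have only used these ideas to avoid the classification of strata. On the converse of the theorem, see the recent preprint [Al], according to which it fails for some $g$.
\end{rem}

\section{An intersection number on the hyperelliptic locus.}

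We use two results of Mumford ([Mu~1], \S5; for the extension to pointed curves see [F-P~1], \S1.1). The first is
\begin{equation}\label{mum}
c(t)\,c(-t)=1,\qquad\text{where } c(t)=1+\lambda_1t+\dots+\lambda_gt^g.
\end{equation}
The second is the following formula on $\Mb_{g,n}$, in which $B_{2g}$ is the Bernoulli number:
\begin{equation}\label{grr}
(2g-1)!\,\ch_{2g-1}(\E)=\frac{B_{2g}}{2g}\Bigl(\kappa_{2g-1}-\sum_{i=1}^n\psi_i^{2g-1}+\iota_*Q\Bigr).
\end{equation}
Here $\kappa_m$ is the push-forward of $c_1(\omega(\sum p_i))^{m+1}$ from the universal curve. The map $\iota$ comes from the stack of curves with a chosen node. Finally
\[
Q=\sum_{a+b=2g-2}(-1)^a\psi^a\psi'^{\,b},
\]
where $\psi,\psi'$ are the cotangent classes of the two branches. As $Q$ is symmetric, the branches need not be ordered.

\begin{lem}[{[Fa~4]}]\label{van}
We have $\lambda_g\lambda_{g-1}=(-1)^{g-1}(2g-1)!\,\ch_{2g-1}(\E)$. This class annihilates every cycle supported on the boundary of $\Mb_g$.
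\end{lem}

\begin{proof}
By Newton's identities and \eqref{mum},
\[
\sum_{k\ge1}(-1)^{k-1}k!\,\ch_k(\E)\,t^{k-1}=c'(t)/c(t)=c'(t)\,c(-t).
\]
The coefficient of $t^{2g-2}$ gives the formula. The degree of the right side shows that $\ch_k(\E)=0$ for $k>2g$. In particular $\ch_{2g-1}$ vanishes for Hodge bundles of genus less than $g$. The boundary is covered by the finite gluing maps, and under each of them $\E$ pulls back to an extension of such bundles and trivial ones.
\end{proof}

Let $\Hb_g\subset\Mb_g$ be the closure of the hyperelliptic locus $\Hy_g$. The next formula is due to Faber and Pandharipande ([F-P~2], Corollary~2), and so is the idea of evaluating \eqref{grr} on double covers (loc.~cit., \S4). We arrange the calculation so that its terms correspond to the splittings of the set of branch points, and depend only on parity.

\begin{prop}\label{hyp}
For $g\ge2$,
\[
\lambda_g\lambda_{g-1}\cdot[\Hb_g]=\frac{(2^{2g}-1)\,|B_{2g}|}{2g\,(2g+2)!}.
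\]
\end{prop}

\begin{proof}
Put $n=2g+2$. Let $\Ht$ be the smooth proper stack of admissible double covers $f\colon C\to P$ of stable rational curves, with $n$ ordered branch points ([H-Mu], \S4). It has degree $n!$ over $\Hb_g$. The map $q\colon\Ht\to\Mb_{0,n}$ has degree $\frac12$, because of the involution. Marking the ramification points gives a map $\Ht\to\Mb_{g,n}$.

We pull back the bracket in \eqref{grr} to $\Ht$. Each term becomes $q^*$ of a class of degree $2g-1=n-3$ on $\Mb_{0,n}$, which we evaluate using $\int_{\Mb_{0,m}}\psi_i^{m-3}=1$. Write $\epsilon=2^{1-2g}$.

\begin{itemize}
\item[a)] The log canonical bundle of $C$ is the pull-back of that of $P$. So $\kappa_{2g-1}=2q^*\kappa_{n-3}$. On $\Mb_{0,n}$ we have $\kappa_{n-3}=\int_{\Mb_{0,n+1}}\psi_{n+1}^{n-2}=1$, and the contribution is $2$.

\item[b)] At a ramification point the cotangent class is half of that on $P$. So each $-\psi_i^{2g-1}$ contributes $-\epsilon$.

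\item[c)] Consider a node $uv=\tau$ of $P$ that splits the branch points as $S\sqcup S^c$, with $2\le s=|S|\le n-2$. The corresponding divisor is $\Mb_{0,s+1}\times\Mb_{0,n-s+1}$. On it only the term $a=s-2$ of $Q$ survives, so $Q$ has degree $(-1)^s$.

If $s$ is even, two nodes of $C$ lie over this node, both with the equation $uv=\tau$. They contribute $2$.

If $s$ is odd, there is a single node $xy=\tau'$, with $x^2=u$, $y^2=v$ and $\tau'^2=\tau$. Its divisor $\tau'=0$ is half the pull-back of $\tau=0$, and both cotangent classes are halved. It contributes $-\frac12\cdot2^{-(2g-2)}=-\epsilon$.
\end{itemize}

Regard (a) as the splitting with $S$ empty, and (b) as the splittings in which $S$ has one element. Then every unordered splitting of the $n$ points occurs once, and it contributes $2$ if it is even and $-\epsilon$ if it is odd. There are $2^{n-2}=2^{2g}$ splittings of each kind. The total is
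\[
2^{2g}(2-\epsilon)=2(2^{2g}-1).
\]
Multiply by $\deg q=\frac12$ and divide by $n!$. The result follows from \eqref{grr} and Lemma~\ref{van}, since $(-1)^{g-1}B_{2g}=|B_{2g}|$.
\end{proof}

\section{The class of the hyperelliptic locus in genus 4.}

A smooth curve of genus 4 has 136 even theta characteristics, and the parity of $h^0$ is constant in families [Mu~2]. By Clifford's theorem an even one has $h^0=0$ or $2$. In the second case we call it \emph{vanishing}.

Let $\mathcal S$ be the stack of smooth curves of genus 4 with an ordered pair of non-isomorphic even theta characteristics $\eta_1,\eta_2$, each given with an isomorphism $\eta_i^{2}\cong\omega$. The map $p\colon\mathcal S\to\M_4$ is proper and \'etale. Its degree is $136\cdot135/4$, the denominator coming from the automorphisms $\pm1$ of the $\eta_i$. Let $T_i\subset\mathcal S$ be the locus where $\eta_i$ is vanishing. We compute $T_1\cdot T_2$ in two ways.

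The following lemma is known: see [Far] for the class, and [Te], [Na] for the conormal space. We include a proof.

\begin{lem}\label{theta}
$T_i$ is a smooth divisor of class $\lambda/4$. At a point with underlying curve $C$, its conormal space is spanned by the Wronskian $t\,ds-s\,dt\in H^0(C,\omega^2)$ of a basis $s,t$ of $H^0(C,\eta_i)$.
\end{lem}

\begin{proof}
Write $\eta=\eta_i$, and let $\pi$ be the universal curve. Near the given point, $R\pi_*\eta$ is represented by a $2\times2$ matrix $A$ of functions that vanish at the point. By Serre duality we may view $A$ as a bilinear form on $H^0(C,\eta)$. Its derivative in a direction $\xi\in H^1(C,T_C)$ is the obstruction to extending sections along $\xi$.

Represent $\xi$ by a vector field $v(z)\,\partial_z$ on a punctured disc in $C$. Regluing along $\xi$ changes a half-form $s(z)\sqrt{dz}$ by its Lie derivative $(vs'+\frac12v's)\sqrt{dz}$. So, up to a common sign, the derivative of $A(s,t)$ is
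\[
\operatorname{Res}\,t\,(vs'+\tfrac12v's)\,dz=\tfrac12\operatorname{Res}\,v\,(ts'-st')\,dz ;
\]
the two forms differ by $\frac12d(vst)$. Thus $A$ is skew-symmetric to first order. The differential of its entry $F=A_{12}$ is a non-zero multiple of the Wronskian, which is non-zero because $s/t$ is not constant. It follows that $\det A=F^2$ modulo terms of order at least 3.

The kernel of $A$ has even dimension at every point, so $A=0$ wherever $\det A=0$. Hence the hypersurface $\det A=0$ lies in the smooth hypersurface $F=0$, and $\det A$ is a unit times a power of $F$. By the above, the exponent is 2. So $T_i$ is smooth with the stated conormal space, and the canonical section of $(\det R\pi_*\eta)^{-1}$ has divisor $2T_i$. Grothendieck--Riemann--Roch and the relation $\kappa_1=12\lambda$ on $\M_4$ now give
\[
2[T_i]=-c_1(R\pi_*\eta)=-\bigl(\tfrac18-\tfrac14+\tfrac1{12}\bigr)\kappa_1=\tfrac12\lambda.\qedhere
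\]
\end{proof}

\begin{prop}\label{cls}
$[\Hy_4]=\frac{51}{4}\lambda^2$ in $A^2(\M_4)$.
\end{prop}

\begin{proof}
Suppose that $C$ is not hyperelliptic and that $\eta_1,\eta_2$ are both vanishing. They are then base-point-free pencils. By the base-point-free pencil trick, the kernel of
\[
H^0(\eta_1)\otimes H^0(\eta_2)\to H^0(\eta_1\otimes\eta_2)
\]
is $H^0(\eta_2\otimes\eta_1^{-1})=0$. So $\eta_1\otimes\eta_2$ has degree 6 and at least 4 sections. It is therefore $\omega=\eta_1^2$, which contradicts $\eta_1\not\cong\eta_2$. Thus $T_1\cap T_2$ lies over $\Hy_4$.

Now let $C$ be the curve $y^2=\prod_{j=1}^{10}(x-e_j)$. Every $g^1_3$ on $C$ is of the form $g^1_2+w$. It is a theta characteristic exactly when $2w\sim g^1_2$, that is, when $w$ is one of the 10 Weierstrass points. For the point over $e_j$, a basis of sections is $s,xs$, where $s^2=(x-e_j)\,dx/y$. Up to sign its Wronskian is
\[
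s^2\,dx=(x-e_j)\,dx^2/y .
\]
No two of these ten differentials are proportional. By Lemma~\ref{theta}, $T_1$ and $T_2$ meet transversally.

So $T_1\cap T_2$ is reduced of pure codimension 2. It is a union of components of the smooth stack $p^{-1}(\Hy_4)$, and it has degree $10\cdot9/4$ over $\Hy_4$. Pushing forward the identity $[T_1\cap T_2]=(\lambda/4)^2$ gives
\[
10\cdot9\;[\Hy_4]=136\cdot135\;\frac{\lambda^2}{16}.\qedhere
\]
\end{proof}

\begin{rem}
The set-theoretic description of $T_1\cap T_2$ is classical, and the transversality is a case of a result of Schneider [Sch]. The class itself is also known: it follows from Mumford's formula for $[\Hy_4]$ and the relation of [Fa~2], as in [Fa~1]. We have not seen it derived by this count.
\end{rem}

\section{The number $\lambda^9$ in genus 4.}

\begin{thm}
On $\Mb_4$ we have
\[
\lambda^9=\frac{32}{10!}=\frac1{113400}\qquad\text{and}\qquad\lambda_3^3=\frac1{12\cdot10!}=\frac1{43545600}.
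\]
\end{thm}

\begin{proof}
By Proposition~\ref{cls}, the class $[\Hb_4]-\frac{51}4\lambda^2$ is supported on the boundary. By Lemma~\ref{van} it is annihilated by $\lambda_3\lambda_4$. Since $|B_8|=\frac1{30}$, Proposition~\ref{hyp} gives
\[
\lambda^2\lambda_3\lambda_4=\frac4{51}\cdot\frac{255}{240\cdot10!}=\frac1{12\cdot10!}.
\]
For $g=4$, the identity \eqref{mum} amounts to
\[
2\lambda_2=\lambda^2,\qquad\lambda^4=8(\lambda\lambda_3-\lambda_4),\qquad\lambda_3^2=\lambda^2\lambda_4,\qquad\lambda_4^2=0.
\]
Therefore $\lambda_3^3=\lambda^2\lambda_3\lambda_4$. Squaring the second relation, we also find
\[
\lambda^8=64(\lambda^4\lambda_4-2\lambda\lambda_3\lambda_4)=384\,\lambda\lambda_3\lambda_4 .
\]
Hence $\lambda^9=384/(12\cdot10!)=32/10!$.
\end{proof}

These are Proposition~7 and Corollary~8 of [Fa~1]. Neither the Schottky form nor the proportionality principle was used. So the theorem can still serve, as in Corollary~9 of that paper, to determine the class of the Jacobian locus in $\mathcal A_4$.

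\end{document}
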